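\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\centerline{\LARGE\bf DNA inequality for hypersurfaces}
\bigskip

{\small
A closed hypersurface lying in a convex body $K\subset\mathbb R^{m+1}$ is proved
to be, on average, at least as curved as the sphere with the same total mean
curvature as $\partial K$. The average is the $L^p$-mean of the mean curvature,
$p\ge p_m$, where $p_m\to1$; for $m\ge9$ it may be the plain mean of the absolute
principal curvatures. For large $p$, and for $p=2$ if $K$ is nearly round, the
sphere with the same area as $\partial K$ may be taken, exactly as in the plane.}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{1. The problem and the results. Plan of the proof}

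Let $K\subset\mathbb R^{m+1}$ be a convex body (the ``cell''). Let $\Sigma$ be a
smooth closed immersed hypersurface lying in $K$; it may be disconnected,
non-orientable and self-intersecting. We write $k_1,\dots,k_m$ for its principal
curvatures, $H=\frac1m\sum k_i$, and $|\Sigma|$ for its area. Put
$$T(\Sigma)=\frac1{|\Sigma|}\int_\Sigma\frac{|k_1|+\dots+|k_m|}m,\qquad
T_p(\Sigma)=\Big(\frac1{|\Sigma|}\int_\Sigma|H|^p\Big)^{1/p}.$$

Let $B$ be the unit ball and $S=\partial B$. Denote by $r=r(K)$ the radius of the
sphere with the same {\it area} as $\partial K$, and, for $m\ge2$, by
$\varrho=\varrho(K)$ the radius of the sphere with the same {\it total mean
curvature}. In terms of mixed volumes, which need no smoothness,
$$r^m=V(K[m],B)/|B|,\qquad \varrho^{m-1}=V(K[m-1],B,B)/|B|.$$
We use the following facts; for convex geometry we refer to [4].

$1^\circ$. $T_1\le T$, and $T_p$ does not decrease in $p$.

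$2^\circ$. $r\le\varrho\le R$, where $R$ is the circumradius of $K$ (the first
bound is an Aleksandrov--Fenchel inequality).

$3^\circ$. $\varrho(K)^{m-1}$ is the mean of $r(K|F)^{m-1}$ over the hyperplanes
$F\ni0$, where the projection $K|F$ is regarded as a body in $F$ (Kubota's
formula).
\smallskip

For $m=1$ the {\it DNA inequality} states that $T(\Sigma)\ge T(\partial K)=1/r$.
It was conjectured by Tabachnikov [1] and proved by Lagarias and Richardson [2];
Nazarov and Petrov [3] gave another proof and described the case of equality.

For $m\ge2$ the inequality $T(\Sigma)\ge T(\partial K)$ is false even for convex
$\Sigma$ (see \S7), so the cell has to be compared with a sphere. The classical
bound is $T_1\ge1/R$, see [5]. It sees only the ball around the cell, and we know
of no other sharp bound valid for all convex cells. The case $m=p=2$ (confined
membranes) is studied in [6] for a ball and in [7] for general domains.
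Inequalities of Minkowski type for non-convex surfaces [8--10] bound $T$ or $T_1$
below by a negative power of $|\Sigma|$, so they say little when much area is
packed into the cell.

Put $p_m=m^{m/(m-1)}/(m-1)$. This sequence decreases to $1$; we have $p_2=4$,
$p_3<3$, $p_5<2$ and $p_9<3/2$.\medskip

{\bf Theorem ${\cal H}$.} Let $m\ge2$.

1. If $p\ge p_m$, then $T_p(\Sigma)\ge1/\varrho(K)$.

2. If $m\ge9$, then $T(\Sigma)\ge1/\varrho(K)$.

3. Equality in Claim 1 or 2 holds if and only if $K$ is a ball and every
component of $\Sigma$ is $\partial K$.\medskip

For $m\ge3$ the ratio $\varrho/R$ can be arbitrarily small. In fact we prove more:
$\varrho$ is needed only with a weight exponentially small in $m$, and the rest is
carried by the area of the cell.\medskip

{\bf Theorem ${\cal H}'$.} Let either $m\ge3$, $p_m\le p\le3$,
$\tau=T_p(\Sigma)$, or $m\ge9$, $p=3/2$, $\tau=T(\Sigma)$. Put
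$\ep=(p_m/p)^{m-1}$. Then
$$(1-\ep)\,\frac{(\tau r)^m-1}{m}+\ep\,\frac{(\tau\varrho)^{m-1}-1}{m-1}\ge0,
\eqno(1)$$
and $(\tau r)^m\ge(1+11m^3p^{1-m})^{-1}$.\medskip

The last theorem has exactly the form of the plane one.\medskip

{\bf Theorem ${\cal A}$.} For every $m\ge2$ there are $d>0$ and $p_0<\infty$ with
the following properties.

1. If $(1-d)B\subset K\subset(1+d)B$, then $T_2(\Sigma)\ge1/r(K)$.

2. For every convex body $K$ and every $p\ge p_0$ we have
$T_p(\Sigma)\ge1/r(K)$, with equality only in the case described in Theorem
${\cal H}$.\medskip

For $m=2$, Claim 1 is a bound for the Willmore energy:
$\int_\Sigma H^2\ge4\pi|\Sigma|/|\partial K|$. What we do not prove is listed at
the end of \S7.

The plan is as follows. We transport a suitably weighted area of $\Sigma$
optimally onto $S$. This gives a family of disjoint rays issuing from $\Sigma$.
The rays have to leave the cell, so they cannot be spread too widely (\S2). The
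curvature of $\Sigma$ bounds the rate at which they diverge (\S3). A matrix
inequality (\S4) compares the two estimates. The difficulty lies in the sheets of
$\Sigma$ that are nearly tangent to the rays. They are handled by the term with
$\varrho$ in \S5, and by the regularity of a specially chosen family of rays in
\S6.

Optimal transport from a submanifold was used for Michael--Simon inequalities in
[11,\,12]; see also [13]. Vector fields of the form $\beta(|\nabla u|)\nabla u$,
where $u$ is a transport potential, occur in [14]. Lemma 7 combines Almgren's
convex hull argument [15] with a barrier argument for varifolds, cf.\ [16].

\section*{2. Rays leaving the cell}

We write $d\xi$ for the uniform probability measure on $S$, and $\sigma_{m-1}$ for
the elementary symmetric function of degree $m-1$ of the eigenvalues. By
Aleksandrov's theorem, a semiconvex function is twice differentiable almost
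everywhere, and at such points its gradient is differentiable relative to its
domain [17, Ch.~14]. Below, $\nabla^2$ and $\Delta$ denote these pointwise
derivatives.

Let $f$ be semiconvex on $S$. We say that $x\in\mathbb R^{m+1}$ is {\it attached}
to $\xi\in S$ if $\langle x,\cdot\rangle-f$ attains its maximum over $S$ at $\xi$.
If $f$ is twice differentiable at $\xi$, this gives
$$x=\nabla f(\xi)+\langle x,\xi\rangle\xi,\qquad
W:=\nabla^2f(\xi)+\langle x,\xi\rangle I\ge0 .$$
Suppose that every $\xi$ has an attached point in $K$. Let $t(\xi)$ be the largest
$t$ with $\nabla f(\xi)+t\xi\in K$, and put $\overline W=\nabla^2f+t(\xi)I$. Then
$0\le W\le\overline W$ for every $x\in K$ attached to $\xi$.\medskip

{\bf Lemma 1.} Under these assumptions, for any compact convex set $K$,
$$\int_S\det\overline W\,d\xi\le r^m,\qquad
\int_S\sigma_{m-1}(\overline W)\,d\xi\le m\varrho^{m-1}.$$

{\bf Proof.} Let $E$ be the set where $f$ is twice differentiable. Consider the
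map $(\xi,s)\mapsto\nabla f(\xi)+s\xi$ for $\xi\in E$ and
$t(\xi)<s\le t(\xi)+\delta$. If $x$ is attached to $\xi$ and $s'>0$, then
$x+s'\xi$ is attached to $\xi$ and to no other point. So our map is injective. Its
image lies in $(K+\delta B)\setminus K$, and its Jacobian is
$\det(\nabla^2f+sI)\ge\det\overline W$. The set $E$ is a countable union of sets
on which $\nabla f$ is Lipschitz, so the area formula gives
$$\delta\,|S|\int_S\det\overline W\,d\xi\le|K+\delta B|-|K| .$$
Dividing by $\delta$ and letting $\delta\to0$, we get the first inequality.

Now let $F\ni0$ be a hyperplane and $\xi\in E\cap F$. If $x\in K$ is attached to
$\xi$, then its projection to $F$ is attached to $\xi$ with respect to
$f|_{S\cap F}$. The projected ray leaves $K|F$ no earlier than the original ray
leaves $K$. By the same argument in $F$, the integral of
$\det(\overline W|_{F\cap\xi^\perp})$ over $E\cap F$, taken with the probability
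measure of $S\cap F$, is at most $r(K|F)^{m-1}$. For fixed $\xi$, the mean of this
determinant over $F\ni\xi$ is $\sigma_{m-1}(\overline W)/m$. It remains to average
over $F$ and use $3^\circ$.\hfill$\square$

\section*{3. Transport of the hypersurface to the sphere}

We use the same letter for a point of $\Sigma$ and its image in $K$. For a
continuous function $f$ on $S$ put
$$u(x)=\max_{\xi\in S}\big(\langle x,\xi\rangle-f(\xi)\big),\qquad x\in\Sigma.
\eqno(2)$$
Then $|\nabla u|\le1$, and $u$ is semiconvex with a constant depending only on
$\Sigma$. Put $y=\sqrt{1-|\nabla u|^2}$.

Suppose that $x$ is attached to $\xi$, and that $u$ and $f$ are twice
differentiable at these points. The nonnegative function
$u(x)+f(\xi)-\langle x,\xi\rangle$ on $\Sigma\times S$ vanishes there. Hence
$\nabla u$ is the tangential part of $\xi$, and $y=|\langle\xi,\nu\rangle|$, where
$\nu$ is a unit normal.

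Choose orthonormal bases $v_1,\dots,v_m$ of $T_x\Sigma$ and $e_1,\dots,e_m$ of
$\xi^\perp$ with $v_i=e_i$ for $i\ge2$ and $\langle v_1,e_1\rangle=y$. Then
$\nabla u$ is parallel to $v_1$. The second order condition reads
$$\begin{pmatrix}A&-P\\-P&W\end{pmatrix}\ge0,\qquad
A:=\nabla^2u-\langle\II,\xi\rangle,\quad P=\operatorname{diag}(y,1,\dots,1),$$
where $\II$ is the vector-valued second fundamental form. Taking the Schur
complement, for any positive definite $\widetilde W\ge W$ and
$Q=\widetilde W^{-1}$ we obtain
$$A\ge PQP;\quad\text{in particular,}\quad A_{11}\ge y^2Q_{11},\quad
A_{ii}\ge Q_{ii}>0\ \ (i\ge2).\eqno(3)$$
Also,
$$\tr A\le\Delta u+m|H|y.\eqno(4)$$

{\bf Lemma 2.} Let $u$ be semiconvex on $\Sigma$. Then $\int_\Sigma\Delta u\le0$.
If $|\nabla u|\le1$ and $\Phi$ is a smooth convex radial function in a
neighborhood of the closed unit ball of $\mathbb R^m$, then
$\int_\Sigma\tr\big(D^2\Phi(\nabla u)\,\nabla^2u\big)\le0$.\medskip

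{\bf Proof.} Mollify $u$ in charts and glue by a partition of unity. We get smooth
$u_k$ with $\nabla^2u_k\ge-CI$ and $\sup|\nabla u_k|\le\sup|\nabla u|+o(1)$, whose
first and second derivatives converge to those of $u$ almost everywhere. For $u_k$
the integrands are $\dv\nabla u_k$ and $\dv D\Phi(\nabla u_k)$. They have zero
integrals and are uniformly bounded below, so Fatou's lemma applies.
\hfill$\square$\medskip

Let $\theta$ be a measurable weight on $\Sigma$, bounded away from $0$ and
$\infty$, and let $\mu_\theta$ be the probability measure proportional to $\theta$
times the area. We recall Kantorovich duality [17, Theorem 5.10]. The functional
$\int u\,d\mu_\theta+\int f\,d\xi$ has a minimizer among the pairs related by (2)
and by
$$f(\xi)=\max_{x\in\Sigma}\big(\langle x,\xi\rangle-u(x)\big).$$
There is a measure $\Pi$ on $\Sigma\times S$ with marginals $\mu_\theta$ and
$d\xi$ such that, for every minimizer, $x$ is attached to $\xi$ for $\Pi$-almost
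all $(x,\xi)$.

Here $f$ is semiconvex, and every $\xi$ has an attached point in $\Sigma\subset K$.
Both marginals are absolutely continuous, so (3) and (4) hold $\Pi$-almost
everywhere. Lemma 1 gives
$$\int\det W\,d\Pi\le r^m,\qquad\int\sigma_{m-1}(W)\,d\Pi\le m\varrho^{m-1}.
\eqno(5)$$

We shall need a weight that depends on the transport itself. For $p>1$ put
$$p'=\frac p{p-1},\qquad\omega(y)=\frac1p+\frac{y^{p'}}{p'}.$$

{\bf Lemma 3.} There is a weight $\theta$ such that $\theta=\omega(y)$ almost
everywhere for the corresponding minimizer.\medskip

{\bf Proof.} Since $\nabla u$ is the tangential part of $\xi$ for $\Pi$-almost all
$(x,\xi)$, the function $y$ does not depend on the choice of a minimizer. So
$\theta\mapsto\omega(y)$ is a well-defined map of the closed convex set
$\{1/p\le\theta\le1\}\subset L^1(\Sigma)$ to itself.

Take any sequence $\theta_k$ and minimizers normalized by $\min f_k=0$. They are
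uniformly Lipschitz and uniformly semiconvex. Along a subsequence they converge
uniformly, and $\nabla u_k$ converge almost everywhere. So the map has relatively
compact range. If $\theta_k\to\theta$, the limit pair is a minimizer for $\theta$,
so the map is continuous. Schauder's fixed point theorem finishes the proof.
\hfill$\square$

\section*{4. A matrix inequality}

For $0<\ep\le1$ put $b=\ep/(m-1)$ and
$\Psi(W)=(1-\ep)\det W+b\,\sigma_{m-1}(W)$.\medskip

{\bf Lemma 4.} Let $0\le z\le1$ and $g>0$. Assume that either

{\bf a)} $g\ge G-(G-1)z$ for some $G$ with $G^{m-1}\ep\ge p_m^{m-1}$, $G>1$; or

{\bf b)} $m=2$, $\ep=1$ and $\sqrt g+z\ge2$.

\noindent Then for every positive definite $m\times m$ matrix $W$ and $Q=W^{-1}$,
$$z^2Q_{11}+g\sum_{i\ge2}Q_{ii}+\Psi(W)\ge m+1+b.\eqno(6)$$
For $z=g=1$, equality holds only if $W=I$.\medskip

{\bf Proof.} Put $q=Q_{11}$ and $w=(Q_{22}\cdots Q_{mm})^{-1/(m-1)}$. Then
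$\sum_{i\ge2}Q_{ii}\ge(m-1)/w$. By Hadamard's inequality $\det W\ge w^{m-1}/q$.
Therefore
$$\sigma_{m-1}(W)=\tr Q\cdot\det W\ge w^{m-1}+(m-1)w^{m-2}/q .$$
Since $(1-\ep)w^{m-1}+\ep w^{m-2}\ge w^{m-1-\ep}$, the left-hand side of (6) is at
least
$$z^2q+\frac{w^{m-1-\ep}}q+\frac{(m-1)g}w+bw^{m-1}\ge
2zw^{(m-1-\ep)/2}+\frac{(m-1)g}w+bw^{m-1}.\eqno(7)$$

In case {\bf b)} the right-hand side of (7) is $2z+g/w+w\ge2z+2\sqrt g\ge4$, as
required.

In case {\bf a)} we note that it is affine in $(z,g)$ and increasing in $g$. So it
suffices to consider $(z,g)=(1,1)$ and $(z,g)=(0,G)$. At $(1,1)$ we apply the
inequality of means with weights $2$, $m-1$, $b$. The weighted sum of the
exponents of $w$ is zero, and we get $m+1+b$. At $(0,G)$ the inequality of means
gives the lower bound
$$m\,(G^{m-1}b)^{1/m}\ge\frac{m^2}{m-1}=m+1+\frac1{m-1}\ge m+1+b.$$

Finally, let $z=g=1$ and $w_0=(\det W)^{1/m}$. Then $\tr Q\ge m/w_0$, with equality
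only for $W=w_0I$, and $\Psi(W)\ge\Psi(w_0I)$. The function $m/w_0+\Psi(w_0I)$ is
strictly convex and has its minimum $m+1+b$ at $w_0=1$.\hfill$\square$

\section*{5. Proof of Theorems ${\cal H}$ and ${\cal H}'$}

All the inequalities are invariant under dilations. So we normalize the average
curvature under consideration to be $1$.\smallskip

{\bf The case of $T_p$.} Let $m\ge3$ and $p_m\le p\le3$, or $m=2$ and $p=4$. Put
$\ep=(p_m/p)^{m-1}$ and take the weight from Lemma 3. By (4), Lemma 2 and Young's
inequality $|H|y\le|H|^p/p+y^{p'}/p'$,
$$\int\frac{\tr A}{\omega(y)}\,d\Pi\le
\frac{\int_\Sigma(\Delta u+m|H|y)}{\int_\Sigma\omega(y)}\le m.\eqno(8)$$

We apply Lemma 4 with $g=1/\omega$ and $z=y/\sqrt\omega$. Young's inequality gives
$\omega\ge y$, strictly for $y<1$; in particular $z\le1$. For $m\ge3$ take $G=p$.
After multiplication by $\omega$, condition {\bf a)} becomes
$y\sqrt\omega\ge y^{p'}$. It holds because $\omega\ge y\ge y^{2/(p-1)}$ for
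$p\le3$. For $m=2$, condition {\bf b)} reads $(1+y)^2\ge1+3y^{4/3}$, that is,
$y+y+y^2\ge3y^{4/3}$. Both conditions are strict for $0<y<1$.

Using (3) and (6) for the matrix $W+\eta I$ and letting $\eta\to0$, we get
$$\frac{\tr A}{\omega(y)}+\Psi(W)\ge m+1+b\eqno(9)$$
$\Pi$-almost everywhere. If $0<y<1$, then (9) is strict, since $g$ can be decreased
and $A_{22}>0$. Integrating (9) and using (5) and (8), we arrive at
$$(1-\ep)r^m+bm\varrho^{m-1}\ge1+b.\eqno(10)$$
This is (1). For $p=p_m$ we have $\ep=1$, and (10) gives $\varrho\ge1$. By
$1^\circ$, Claim 1 of Theorem ${\cal H}$ follows.\smallskip

{\bf The case of $T$.} Let $m\ge9$, $\ep=(2p_m/3)^{m-1}$ and $\theta\equiv1$. Write
$y=\cos\alpha$, $|\nabla u|=\sin\alpha$. For $0<s<1$ define the radial function
$\Phi_s$ by
$$D\Phi_s(q)=\frac{\arcsin(s|q|)}{s|q|}\,q .$$
The matrix $M_s=D^2\Phi_s(\nabla u)$ is diagonal in the basis $v_i$. Its first
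entry is $(1-s^2\sin^2\alpha)^{-1/2}$, and the others equal
$\arcsin(s\sin\alpha)/(s\sin\alpha)$, which does not exceed the first. Thus
$0\le yM_s\le I$, and
$$\tr(M_sA)\le\tr(M_s\nabla^2u)+\sum|k_i| .$$
We integrate, apply Lemma 2 and let $s\uparrow1$. By monotone convergence,
$$\int\Big(\frac{A_{11}}y+\frac\alpha{\sin\alpha}\sum_{i\ge2}A_{ii}\Big)d\Pi\le m,
\eqno(11)$$
where the first term is omitted if $y=0$.

Take $z=\sqrt y$, $g=\alpha/\sin\alpha$ and $G=3/2$. Condition {\bf a)} holds,
since
$$\frac\alpha{\sin\alpha}\ge\frac3{2+z^2}\ge\frac{3-z}2 .$$
The first inequality is the Cusa--Huygens inequality, strict for $\alpha>0$. The
second is equivalent to $z(1-z)(2-z)\ge0$. So (9) holds with the integrand of (11)
in place of its first term, and it is strict for $y<1$. We obtain (10) again. As
$r\le\varrho$, it gives $\varrho\ge1$, and Claim 2 is proved.\smallskip

{\bf The case of equality.} Let $\varrho=1$; in Claim 1 we may assume $p=p_m$. Then
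all the inequalities above become equalities almost everywhere.

In the case of $T$ this gives $y=1$. In the case of $T_p$ it gives $y\in\{0,1\}$
and $|H|^p=y^{p'}$. Then the continuous function $|H|$ equals $0$ or $1$ on each
component of $\Sigma$. A closed hypersurface is not minimal, so again $y=1$.

Hence $u$ is locally constant and $A=-\langle\II,\xi\rangle$ with $\xi=\pm\nu$.
Since $P=I$, the matrix $W$ is invertible, and Lemma 4 gives $W=I$. By (3),
$A\ge I$, and (8) or (11) forces $A=I$. So every component of $\Sigma$ is a unit
sphere. A body containing a unit ball and satisfying $r\le\varrho=1$ coincides with
this ball. The converse is obvious, and Theorem ${\cal H}$ is proved.
\hfill$\square$\medskip

For the last assertion of Theorem ${\cal H}'$ we need a rough estimate.\medskip

{\bf Lemma 5.} The cell contains an $m$-dimensional disc of radius
$\big(m(m+1)T_1(\Sigma)\big)^{-1}$, and
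$\varrho^{m-1}\le2m(m+1)\,T_1(\Sigma)\,r^m$.\medskip

{\bf Proof.} By John's theorem we may assume
${\cal E}\subset K\subset(m+1){\cal E}$ for an ellipsoid ${\cal E}$ centered at
$0$, with semiaxes $a_1\le a_2\le\dots$. Let $Z(x)$ be the projection of $x$ to the
plane of the first two axes. Then $\dv_\Sigma Z\ge1$ and $|Z|\le(m+1)a_2$. The
formula of the first variation gives $|\Sigma|\le m(m+1)a_2\int_\Sigma|H|$.

Let $J$ be the diameter of $B$ along the first axis, and $D=B\cap J^\perp$. Then
$a_2D\subset K$, which proves the first assertion. Further, $B\subset D+J$. A mixed
volume involving $J$ depends only on the projections of the other bodies to
$J^\perp$. Hence
$$V(K[m-1],J,B)=V(K[m-1],J,D)\le V(K[m-1],B,D),$$
and therefore
$$V(K[m-1],B,B)\le2V(K[m-1],D,B)\le\frac2{a_2}V(K[m],B).\eqno\square$$

Since $T_1\le\tau=1$, Lemma 5 and (10) give
$r^m\big(1+2m^2(m+1)b\big)\ge1$. For $m\ge3$ we have $2m^2(m+1)b\le4m^2\ep$ and
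$\ep\le e\,m\,p^{1-m}$. Theorem ${\cal H}'$ is proved.\hfill$\square$

\section*{6. Nearly round cells}

Here we prove Claim 1 of Theorem ${\cal A}$. The function $f$ is now chosen in
advance, independently of $\Sigma$. Throughout, $o(1)$ refers to $d\to0$.

For $\xi\in S$ and $q\perp\xi$ with $|q|\le\frac12$, let $t(\xi,q)$ be the largest
$t$ with $q+t\xi\in K$. The outer normals of $K$ at $x\in\partial K$ are uniformly
close to $x/|x|$. So $t(\xi,q)-\sqrt{1-|q|^2}$ is $o(1)$ in the Lipschitz norm. For
$f$ small in $C^2(S)$ put
$$t=t(\xi,\nabla f),\qquad\overline W=\nabla^2f+tI,\qquad\varphi=t-f,\qquad
\varphi_0=\varphi-\int_S\varphi\,d\xi .$$

{\bf Lemma 6.} If $d$ is small, there are $f$ with $\|f\|_{C^2}=o(1)$ and a
constant $c=1+o(1)$ such that $c\le r$ and
$$(\det\overline W)^{1/m}=c\quad\text{if }m\ge3,\qquad
\tfrac12\tr\overline W+\tfrac15\varphi_0^2=c\quad\text{if }m=2.\eqno(12)$$

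{\bf Proof.} In both cases the left-hand side of (12) has the form
$1+\frac1m\Delta f+N(f)$, where $\|N(f)\|_{C^{1/2}}\le C\delta^2+o(1)$ for
$\|f\|_{C^{2,1/2}}\le\delta$. Assign to $f$ the solution $\widetilde f$, with zero
mean, of
$$\Delta\widetilde f=-m\Big(N(f)-\int_SN(f)\,d\xi\Big).$$
By Schauder's estimates, this maps the ball $\|f\|_{C^{2,1/2}}\le\delta$ to itself
if $\delta$, and then $d$, is small. The ball is convex and compact in $C^2$, and
the map is continuous in this topology. A fixed point solves (12), and we may let
$\delta\to0$ as $d\to0$.

Put $x(\xi)=\nabla f+t\xi\in\partial K$. The function
$\langle x(\xi),\cdot\rangle-f$ is $C^2$-close to $\langle\xi,\cdot\rangle$ and has
a critical point at $\xi$. So $\xi$ is its unique maximum point, and $x(\xi)$ is
attached only to $\xi$. For $m\ge3$, Lemma 1 gives $c\le r$.

Let $m=2$. The map $\xi\mapsto x(\xi)$ is Lipschitz and injective, with
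differential $v\mapsto\overline Wv+\langle\nabla\varphi,v\rangle\xi$. Since
$\overline W=I+o(1)$ and $\nabla\varphi=o(1)$, the area formula gives
$$r^2\ge\int_S\det\overline W\sqrt{1+|\overline W^{-1}\nabla\varphi|^2}\,d\xi\ge
\int_S\Big(\det\overline W+\big(\tfrac12-o(1)\big)|\nabla\varphi|^2\Big)d\xi .
\eqno(13)$$
The eigenvalues of $\overline W$ are $c-\frac15\varphi_0^2\pm a$, where $2a^2$ is
the squared norm of the traceless part of $\nabla^2f$. Hence
$\det\overline W\ge c^2-\frac{2c}5\varphi_0^2-a^2$.

Let $f_\lambda$ be the component of $f$ in the eigenspace of $-\Delta$ with
eigenvalue $\lambda=0,2,6,\dots$, and put $v=\frac12\Delta f+f$. By Bochner's
formula,
$$\int_Sa^2=\frac14\sum\lambda(\lambda-2)\|f_\lambda\|^2\le
\frac1{16}\sum\lambda(\lambda-2)^2\|f_\lambda\|^2=\frac14\int_S|\nabla v|^2 .$$
By (12), $v=c-\varphi-\frac15\varphi_0^2$, so
$|\nabla v|=(1+o(1))|\nabla\varphi|$. Also
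$\int\varphi_0^2\le\frac12\int|\nabla\varphi|^2$. Since
$\frac14+\frac15<\frac12$, it follows from (13) that $r^2\ge c^2$.
\hfill$\square$\medskip

Dilate the whole picture by the factor $1/c$. Now $r\ge1$, and it suffices to prove
$T_2(\Sigma)\ge1$. Define $u$ by (2). At almost every $x\in\Sigma$ choose a
direction $\xi$ to which $x$ is attached, and put $Q=\overline W^{-1}=I+o(1)$.
\smallskip

Let $m\ge3$. Then $\det Q=1$, so $\tr Q\ge m$. Also $Q_{11}\le3/2\le m/2$. By (3)
and (4),
$$\Delta u+\frac m2(H^2+y^2)\ge\tr A\ge\tr Q-(1-y^2)Q_{11}\ge\frac m2(1+y^2).$$
Lemma 2 gives $\int_\Sigma H^2\ge|\Sigma|$.\smallskip

Let $m=2$. After the dilation, $\frac12\tr\overline W=1-\frac c5\varphi_0^2$. Put
$$\rho=1+\tfrac14\Big(u-\int_S\varphi\,d\xi\Big),\qquad
\bar\rho=1+\tfrac14\varphi_0(\xi),\qquad s=t(\xi)-\langle x,\xi\rangle\ge0 .$$
Then $\rho=\bar\rho-s/4$ and $W=\overline W-sI\ge0$. In particular $s\le2$ and
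$0<\rho\le\bar\rho$. Since $\overline W\le4\bar\rho I$, we have
$(\rho/\bar\rho)\overline W\ge W$, and (3) gives
$\rho\tr A\ge\bar\rho\,(y^2Q_{11}+Q_{22})$.

The function $U=2\rho^2$ is semiconvex, and
$\Delta U=\rho\Delta u+\frac14(1-y^2)$. By (4) and the inequality
$2\rho|H|y\le H^2+\bar\rho^2y^2$,
$$\Delta U+H^2\ge\bar\rho\,(y^2Q_{11}+Q_{22})+\tfrac14(1-y^2)-\bar\rho^2y^2 .$$
The right-hand side is affine in $y^2$. For $y=0$ it equals $\frac54+o(1)$. For
$y=1$ we use $\tr Q\ge4/\tr\overline W\ge2+\frac{2c}5\varphi_0^2$ and get the lower
bound
$$2\bar\rho-\bar\rho^2+\tfrac{2c}5\bar\rho\,\varphi_0^2=
1+\big(\tfrac{2c}5\bar\rho-\tfrac1{16}\big)\varphi_0^2\ge1 .$$
Thus $\Delta U+H^2\ge1$ almost everywhere, and Lemma 2 gives
$\int_\Sigma H^2\ge|\Sigma|$. Claim 1 is proved.\hfill$\square$

\section*{7. Large exponents. Concluding remarks}

{\bf Lemma 7.} Let $\Sigma_j\subset K_j$, $q_j\to\infty$,
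$T_{q_j}(\Sigma_j)\le1$ and $r(K_j)\le1$. Then, after translations, a subsequence
of $K_j$ converges to $B$.\medskip

{\bf Proof.} By Lemma 5, each $K_j$ contains an $m$-disc of fixed radius. As the
areas of $\partial K_j$ are bounded, so are the diameters. After translations and
passing to a subsequence, $K_j\to K$ with $r(K)\le1$, and the normalized area
measures $\mu_j$ of $\Sigma_j$ converge weakly to a probability measure $\mu$. Let
$L\subset K$ be the convex hull of its support and $h$ the support function of $L$.

Suppose that $h$ is twice differentiable at $\xi$. Put $W=\nabla^2h+hI$ and
$Q=(W+\eta I)^{-1}$, $\eta>0$. We claim that $\tr Q\le m$.

The unique point of $L$ with outer normal $\xi$ is extreme, so it lies in the
support of $\mu$. Take it as the origin and write $x=x'+x_0\xi$, $x'\perp\xi$. For
$x\in L$ and small $z\perp\xi$ we have
$$x_0+\langle x',z\rangle\le\tfrac12\big\langle(W+\tfrac\eta2I)z,z\big\rangle .$$
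Choosing $z=(W+\frac\eta2I)^{-1}x'$, we see that the function
$\psi=x_0+\frac12\langle Qx',x'\rangle$ is negative on $L\setminus\{0\}$ near $0$.

Assume that $\tr Q>m$. By compactness there are $N,\gamma>0$ such that, in a small
neighborhood of $0$ and for every hyperplane $F$,
$$\tr(D^2\psi|_F)+N|\nabla_F\psi|^2\ge m|\nabla\psi|+\gamma ,$$
where $\nabla_F\psi$ is the projection of $\nabla\psi$ to $F$. Let $\zeta\ge0$ be a
cut-off function supported in this neighborhood and equal to $1$ near $0$. Choose
$\delta>0$ such that $\psi\le-\delta$ on $L\cap\operatorname{supp}\nabla\zeta$. Put
$\chi=e^{N\psi}(\psi+\delta)_+^2$ and $Z=\zeta\chi\nabla\psi$. Then
$$\dv_FZ\ge m|Z|+\gamma\zeta\chi-\chi|\nabla\zeta||\nabla\psi|,$$
and the last term vanishes on $L$. On the other hand, the formula of the first
variation and H\"older's inequality give
$$\int\dv_{\Sigma_j}Z\,d\mu_j\le m\|Z\|_{L^{q_j'}(\mu_j)}\to m\int|Z|\,d\mu .$$
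Hence $\int\zeta\chi\,d\mu=0$, which is impossible. The claim is proved.

Letting $\eta\to0$, we get $\tr W^{-1}\le m$. So $\det W\ge1$, with equality only
for $W=I$. Lemma 1, applied to $L$ and $f=h$, gives
$$1\le\int_S\det W\,d\xi\le r(L)^m\le r(K)^m\le1 .$$
Thus $W=I$ almost everywhere. The singular part of $\nabla^2h$ is nonnegative, so
$h-1$ is a support function and $L$ contains a unit ball. Since $r(K)\le1$, the set
$K$ coincides with this ball.\hfill$\square$\medskip

{\bf Proof of Claim 2 of Theorem ${\cal A}$.} If the inequality failed for
arbitrarily large exponents, we would have $q_j\to\infty$,
$T_{q_j}(\Sigma_j)=1$ and $r(K_j)<1$. By Lemma 7 we may assume $K_j\to B$. Then
Claim 1 gives $T_{q_j}(\Sigma_j)\ge T_2(\Sigma_j)\ge1/r(K_j)>1$ for large $j$, a
contradiction. So the inequality holds for some exponent $p_*$ and all larger
ones.

Put $p_0=\max(p_*+1,p_m)$, and let $T_p(\Sigma)=1/r=1$ for some $p\ge p_0$. Then
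$T_{p_*}=T_p$, so $|H|\equiv1$. Lemma 7 for a constant sequence shows that $K$ is a
unit ball, and Claim 3 of Theorem ${\cal H}$ applies.\hfill$\square$\bigskip

Let us explain why, for $m\ge2$, the cell itself cannot replace the sphere. For a
convex hypersurface, $T=\varrho^{m-1}/r^m$. Cut off a vertex of a polytope by a
hyperplane at a small distance $s$. Then $\varrho^{m-1}$ decreases by $c_1s^{m-1}$
and $r^m$ by $c_2s^m$, where $c_1,c_2>0$. So $T$ decreases, and this persists after
smoothing both bodies. By Lemma 5, however, the inequality $T(\Sigma)\ge
T(\partial K)$ is always true up to the factor $2m(m+1)$.

We have not proved the inequality $T(\Sigma)\ge1/r(K)$ for $m\ge2$, and our $p_0$
is not effective. For $2\le m\le8$ we do not know whether
$T(\Sigma)\ge1/\varrho(K)$. We expect that
$\int_\Sigma|H|^m\ge|S|\,|\Sigma|/|\partial K|$ for all convex cells. This is the
DNA inequality for $m=1$. For $m\ge2$ it follows from Theorem ${\cal A}$ if the cell
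is nearly round, and for $m\ge3$ Theorem ${\cal H}'$ gives it in every cell up to
the factor $1+11m^33^{1-m}$.
\bigskip

\centerline{References}
\medskip

1. S. Tabachnikov. The tale of a geometric inequality // MASS colloquium lecture.

2. J. Lagarias, T. Richardson. Convexity and the average curvature of plane curves
// Geom. Dedicata, 67 (1997), 1--30.

3. A.I. Nazarov, F.V. Petrov. On Tabachnikov's conjecture // St. Petersburg Math.
J., 19 (2008), 125--135.

4. R. Schneider. Convex Bodies: the Brunn--Minkowski Theory. 2nd ed., Cambridge
University Press, 2014.

5. Yu.D. Burago, V.A. Zalgaller. Geometric Inequalities. Springer, 1988.

6. S. M\"uller, M. R\"oger. Confined structures of least bending energy //
J. Differential Geom., 97 (2014), 109--139.

7. M. Pozzetta. Confined Willmore energy and the area functional // Comm. Anal.
Geom., 31 (2023).

8. F. Glaudo. Minkowski inequality for nearly spherical domains //
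arXiv:2109.04972.

9. M. Fogagnolo, L. Mazzieri. A sharp total mean curvature inequality in
$\mathbb R^3$ // arXiv:2612.06586.

10. J. Li, X. Li. Minkowski inequality for surfaces // arXiv:2612.06212.

11. P. Castillon. Submanifolds, isoperimetric inequalities and optimal
transportation // J. Funct. Anal., 259 (2010), 79--103.

12. S. Brendle, M. Eichmair. Proof of the Michael--Simon--Sobolev inequality using
optimal transport // J. Reine Angew. Math., 804 (2023), 1--10.

13. B.-X. Han, Z.-F. Xu. Optimal transport and the ABP method in higher codimension
// arXiv:2608.27248.

14. S.-Y.A. Chang, Y. Wang. Some higher order isoperimetric inequalities via the
method of optimal transport // arXiv:1305.3004.

15. F. Almgren. Optimal isoperimetric inequalities // Indiana Univ. Math. J., 35
(1986), 451--547.

16. B. White. The maximum principle for minimal varieties of arbitrary codimension
// Comm. Anal. Geom., 18 (2010), 421--432.

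17. C. Villani. Optimal Transport: Old and New. Springer, 2009.

\end{document}
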